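# Lusztig's section is an adjoint in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig showed that each fibre of his map Φ, from conjugacy classes of the Weyl group to unipotent classes, has a unique most elliptic element Ψ(γ). We prove in every characteristic that Ψ(γ) is the greatest of all classes C with Φ(C) ≤ γ, for an order depending only on the Weyl group. This was known in characteristic 0 by work of Yun. We also prove that Φ is monotone for the absolute order, and that each fibre is an interval of that order with top Ψ(γ).

## 1. Introduction

Let G be a connected reductive group over an algebraically closed field of characteristic p ≥ 0. Let W be its Weyl group, cl(W) the set of conjugacy classes of W, and V the complex reflection representation, of dimension r. Put m_C = dim V^w for w ∈ C. Let U_p be the set of unipotent classes, ordered by closure. Write d_γ for the dimension of the Springer fibre of a unipotent class or nilpotent orbit γ.

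Lusztig [L1] defined a surjection Φ_p : cl(W) → U_p. The main theorem of [L2] (Theorem 0.2) says that m_C attains its minimum on Φ_p⁻¹(γ) at a unique class Ψ_p(γ).

We use two orders on cl(W). Both depend only on (W,V).

**Absolute order.** Write C ⋖ C′ if m_{C′} = m_C − 1 and ws ∈ C′ for some w ∈ C and some reflection s. Let ≤_a be the order generated by ⋖.

**Spaltenstein's order** ([S3]; see [Y, 4.3]). Let 𝒜 ≅ (tℂ[[t]])^r be the space of formal arcs through the origin of V/W. For w ∈ C of order N, consider the series

Σ_{j≥1} v_j t^{j/N}, with v_j ∈ V and w v_j = e^{2πij/N} v_j.

Let X_C be the Zariski closure of the set of their images in 𝒜. Write C ≼ C′ if X_C ⊂ X_{C′}.

**Theorem A.** *For every G and p, every C ∈ cl(W) and every γ ∈ U_p,*

**Φ_p(C) ≤ γ ⟺ C ≼ Ψ_p(γ).**

It follows formally that Φ_p is monotone and Ψ_p is an order embedding. Thus the unipotent posets of all characteristics are retracts of the single poset (cl(W), ≼).

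**Theorem B.** *For every G and p:*

1. *If C ≤_a C′, then C ≼ C′ and Φ_p(C) ≤ Φ_p(C′).*
2. *Each fibre Φ_p⁻¹(γ) is an interval of (cl(W), ≤_a) with greatest element Ψ_p(γ). As a poset it is a product of chains.*

Part 2 strengthens Lusztig's numerical statement. Every class C in the fibre is obtained from Ψ_p(γ) by multiplying by exactly m_C − m_{Ψ_p(γ)} reflections, and every such path stays in the fibre.

### Previous results and what is new

- Yun [Y] proved over ℂ that Ψ_0 is the Kazhdan–Lusztig map and Φ_0 is the minimal reduction map, and that both are monotone for ≼. Theorem A for p = 0 is due to him. With [L2], it formally gives Theorem A for the classes γ that come from characteristic 0 (Corollary 2.2).
- Adams, He and Nie [AHN] compared the closure order, in all characteristics, with a Bruhat-type order on the *elliptic* classes of W.
- Lusztig [L5, 1.4, 1.10] parametrized the fibres of the related map to strata by products of integer segments, compatibly with m_C (in one case modulo an involution). That enumeration is his; it does not concern an order on cl(W).
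- Lusztig [L3] extended Theorem 0.2 to disconnected groups, which we do not treat.

The new results are Theorem A for all the classes that exist only in bad characteristic, and the order-theoretic statements of Theorem B in all characteristics, including 0.

We use the description of Φ_p in [L2], the closure diagrams in characteristic 0, and the closure order of classical groups in characteristic 2. We use no closure tables for exceptional groups in bad characteristic.

I know [S3] only through [Y]. The Newton polygon method of §4 is Spaltenstein's [S2], and that section may overlap with his computations.

Both theorems are compatible with products and central isogenies, so we assume G is almost simple.

## 2. Arcs and parahoric subgroups

Let 𝔤 be the complex Lie algebra of the same type as G, with adjoint quotient χ : 𝔤 → V/W. Loop groups are always taken over ℂ.

An arc is *regular* if its discriminant Δ is nonzero. It then has a *type* C ∈ cl(W), namely its monodromy, and we put

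δ(a) = (val Δ(a) − r + m_C)/2.

We use the following results.

**(F1)** [L2, 0.4, 3.1, 3.7]. There is an order- and dimension-preserving injection π : U_0 → U_p with Ψ_pπ = Ψ_0, and

Φ_p(C) ≤ π(O) ⟺ Φ_0(C) ≤ O.

We call the classes in the image of π *old* and the others *new*. Also, Φ_p is compatible with inclusions of Levi subgroups [L1, 1.1].

**(F2)** [KL], [Be], [GKM, 8.2.2], [Y, 2.2, 4.2]. The affine Springer fibre over a regular arc a has dimension δ(a). The regular arcs are partitioned into irreducible root valuation strata, finitely many for each value of val Δ. The function δ is constant on each stratum. A stratum has codimension at least δ in 𝒜, with equality exactly when its closure is X_C, where C is its type. Moreover

δ_C := codim X_C = (Σ_α 1/i(α) − r + m_C)/2.  (1)

Here α runs over the roots, and i(α) is the largest order of an eigenvalue of w ∈ C on whose eigenspace α is nonzero.

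**(F3)** [BKV]. For the standard Iwahori subalgebra 𝔦 ⊂ 𝔤[[t]], the map χ from the image of 𝔦 in 𝔤[t]/tⁿ to (V/W)(ℂ[t]/tⁿ) is flat for every n.

**(F4)** [Y, 1.11, 1.14]. A generic element of O + t𝔤[[t]] has type Ψ_0(O). A generic arc of type C lies in χ(Ō + t𝔤[[t]]) if and only if Φ_0(C) ≤ O.

It is clear from the definition that a relation C ≼ C′ in a reflection subgroup persists in W.

Let P be a standard maximal parahoric subgroup with reductive quotient H. We regard the roots of H as a subsystem of those of 𝔤. For a nilpotent orbit 𝒪 of H, let 𝒳_𝒪 ⊂ Lie P be the preimage of its closure. The next lemma adapts Yun's argument; parahoric Kazhdan–Lusztig maps are also studied in [Ch].

**Lemma 2.1.** *There is a class K(𝒪) with δ_{K(𝒪)} = d_𝒪 such that a regular arc lies in X_{K(𝒪)} if and only if it lies in χ(𝒳_𝒪). The map K is monotone.*

*Proof.* The closure Z of χ(𝒳_𝒪) is irreducible. The closure of 𝒪 meets a Borel subalgebra in dimension ½ dim 𝒪. Hence 𝔦 ∩ 𝒳_𝒪 has codimension r + d_𝒪 in 𝔦, and (F3) gives codim_𝒜 Z ≤ d_𝒪.

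The open subset of Z where val Δ is minimal meets only finitely many strata. So there is a stratum S such that S ∩ χ(𝒳_𝒪) is dense in Z. Over a point of this intersection, the affine Springer fibre contains a Springer fibre of H of dimension at least d_𝒪. Therefore

d_𝒪 ≤ δ(S) ≤ codim S ≤ codim Z ≤ d_𝒪.

By (F2), Z = X_{K(𝒪)} for a class K(𝒪) with δ_{K(𝒪)} = d_𝒪. Monotonicity is clear.

Now let a ∈ Z be regular. Choose a valuation ring of an algebraic closure of the function field of 𝒳_𝒪 that dominates the local ring of Z at a. Let κ be the Kostant section, applied to the resulting family of arcs. The condition Ad(g)⁻¹κ ∈ 𝒳_𝒪 is a closed condition on the point gP of the partial affine flag variety.

This condition has a solution at the generic point, because regular semisimple elements with equal invariants are conjugate over k((t)) when k is algebraically closed of characteristic 0. The flag variety is ind-projective, so the condition has a solution at a. ∎

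**Corollary 2.2.** *Theorem A holds if γ is old. Also δ_{Ψ_0(O)} = d_O.*

*Proof.* Take Lie P = 𝔤[[t]]. By (F4) and Lemma 2.1, K(O) = Ψ_0(O), and C ≼ Ψ_0(O) if and only if Φ_0(C) ≤ O. Apply (F1). ∎

## 3. The absolute order

**Proposition 3.1.** *If C ≤_a C′, then C ≼ C′.*

*Proof.* We may assume u ∈ C and w = us ∈ C′, where s is a reflection and m_{C′} = m_C − 1. We let two branch points of a cover collide. Elements of W are conjugate to their inverses, so orientations do not matter.

Let Y → ℙ¹ be the smooth, possibly disconnected, W-cover with monodromies w, s, u⁻¹ at 0, 1, ∞. Let ℰ be the rank r vector bundle on ℙ¹ of equivariant V-valued functions on Y that vanish at the points over 0.

Near a point with monodromy g and local parameter y, the equivariant functions have a basis y^{b_i}v_i. Here the v_i are eigenvectors of g and 0 ≤ b_i < 1. Since V is real, Σb_i = (r − dim V^g)/2. Imposing vanishing replaces each exponent 0 by 1. Taking determinants gives

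deg ℰ = −(r + m_{C′})/2 − 1/2 − (r − m_C)/2 = −r.

A global section of ℰ is locally constant on Y and vanishes somewhere on each component, so it is zero. Thus every line bundle summand of ℰ has negative degree, and ℰ ≅ O(−1)^r.

Hence ℰ(∞) is trivial. Let z be the coordinate on ℙ¹. Lifting the local basis at ∞ gives global sections φ_i of ℰ(∞) with

φ_i(z) = z^{a_i}v_i + O(1) as z → ∞, where a_i = 1 − b_i ∈ (0,1].

For polynomials f_i and real ε > 0, put

ξ_ε(t) = Σ f_i(t) ε^{a_i} φ_i(t/ε),  ξ_0(t) = Σ f_i(t) t^{a_i} v_i.

At t = 0, the function ξ_ε vanishes and has monodromy w, so χ(ξ_ε) ∈ X_{C′}. The coordinates of χ(ξ_ε) are polynomials in t of degree bounded independently of ε. As ε → 0, they converge at each t ≠ 0 to those of χ(ξ_0), and hence coefficientwise. So χ(ξ_0) ∈ X_{C′}. The arcs χ(ξ_0) are dense in X_C. ∎

## 4. Theorem A for classical groups

In type A, and for p ≠ 2, all classes are old. Let p = 2.

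To a class C of signed permutations attach a partition c(C) of 2n. A negative a-cycle contributes the part 2a, and a positive e-cycle contributes the parts e, e. Let N(C) be the set of even parts of c(C) to which no negative cycle contributes.

By [L2, 1.4, 1.6], Φ_2(C) is the class labelled (c(C), N(C)). In Ψ_2(β,N), the parts that are odd or lie in N come from positive cycles, and all other parts come from negative cycles.

For a partition α, put S_e(α) = Σ_i min(α_i, e), and let α_{>e} be the number of parts greater than e. Let α = c(C). Spaltenstein's closure criterion ([S1], recalled in [AHN, §2]) says that Φ_2(C) ≤ (β,N) if and only if the following holds.

> **(∗)** α ≤ β in dominance order. Moreover, for each e ∈ N with S_e(α) = S_e(β), the class C has no negative cycle of length e/2, and α_{>e} ≡ β_{>e} mod 2.

To match the formulation in [AHN], note that α ≤ β and S_e(α) = S_e(β) force e to occur at least as often in β as in α.

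### Types B and C

An arc is an even polynomial

F(x) = Π(x² − x_i²) = Σ a_j(t) x^{2n−j}.

Let Π_β be the polygon through the points (β_1 + … + β_i, i). Suppose all points (j, val a_j) lie on or above Π_β. Let e be a part of β, and give x weight 1 and t weight e. Then F has no terms of weight below S_e(β), and its part of weight S_e(β) is

t^{β_{>e}} x^b q_e(x^e, t).

Here b is the sum of the parts less than e, and q_e is a binary form whose degree is the multiplicity of e in β.

Let Y be the closed set of such F for which q_e is a square for every e ∈ N.

*Y is irreducible.* Write q_e = h_e² for e ∈ N. Consecutive sides of Π_β share exactly one coefficient. Changing the signs of the h_e successively, we can make their shared end coefficients agree. So Y is the image of an affine space.

*A generic F ∈ Y has type Ψ_2(β,N).* For e ∉ N, the form q_e has simple nonzero roots. These give negative (e/2)-cycles if e is even and positive e-cycles if e is odd.

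For e ∈ N, the roots are double. At such a root substitute t = τ^e and x = τ(ζ + y). All weights in F are even, so

τ^{−S_e(β)}F = Ay² + Bτ² + (terms of degree ≥ 3), with A ≠ 0.

Generically B ≠ 0. Indeed, we may freely vary the coefficient two steps to the left of the last vertex of this side.

The corresponding roots of F are therefore power series x = ζτ + cτ² + … with c ≠ 0. The substitution τ ↦ −τ does not send x to −x. So these roots give positive e-cycles, as required.

*A generic arc of type C lies in Y exactly when (∗) holds.* Up to sign, such an arc is a product of generic even Eisenstein polynomials, one for each negative cycle, and factors g(x)g(−x) with g generic Eisenstein, one for each positive cycle. Its Newton polygon is Π_α, which lies on or above Π_β exactly when α ≤ β.

Assume α ≤ β and let e ∈ N. If S_e(α) > S_e(β), then q_e = 0. Otherwise the initial form of F is a nonzero multiple of

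t^{α_{>e}} x^{b′} Π_i(x^e − ζ_i t) Π_j(x^e − η_j t)².

Here i runs over the negative (e/2)-cycles, j runs over the positive e-cycles, and the ζ_i, η_j are generic. Since q_e has even degree, it is a square exactly when there are no ζ_i and α_{>e} − β_{>e} is even.

These three statements show that Y = X_{Ψ_2(β,N)} and prove Theorem A in types B and C.

### Type D

If all parts of β lie in N, the label gives two unipotent classes. They correspond to split classes of W, which are alone in their Φ_0-fibres [L2, 1.4]. So both are old.

Otherwise the class is O_{2n}-stable, and (∗) describes its closure. An arc is now a pair (F, Pf) with a_{2n} = Pf², after normalizing Pf.

The preimage of Y is again irreducible. The last vertex coefficient now has a prescribed square root. Some side of Π_β is not indexed by N, so we can adjust the signs of the h_e starting from both ends. This preimage dominates Y, because β has an even number of parts. The other two statements above then apply unchanged. ∎

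## 5. A test that controls both orders

We use Springer representations E_γ, normalized so that the regular class gives the trivial representation. Let ℬ_v denote the Springer fibre of v. The following facts hold in every characteristic.

**(F5)** [BM]. The map Z ↦ (λ ↦ ∫_Z c_1(ℒ_λ)^d), from H_{2d}(ℬ_v) to polynomials on the weight space, is W-equivariant. For v ∈ γ and d = d_γ, its image is the irreducible representation E_γ, which determines γ. If E_γ occurs in H\*(ℬ_v), then v lies in the closure of γ.

**(F6)** If v lies in a Levi subgroup L, then H\*(ℬ_v) ≅ Ind_{W_L}^W H\*(ℬ_v^L). This is the induction theorem [L6] together with the vanishing of odd cohomology [L7].

The next lemma reflects the link between characteristics that underlies Lusztig's strata [L4].

**Lemma 5.1.** *Suppose p > 0 and H has the root system of the centralizer of an element s of order p in the complex adjoint group. There is a monotone map J from nilpotent orbits of H to U_p with d_{J(𝒪)} = d_𝒪. For every v in the closure of J(𝒪), the representation E_𝒪 occurs in H\*(ℬ_v) restricted to W_H.*

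*Proof.* Work with the split adjoint group over a finite extension R of the Witt ring of the ground field, enlarging R when necessary. Take s in the split torus over R; it reduces to 1. Take an integral unipotent element u of H of type 𝒪.

Let Y_𝒪 be the closure over R of the conjugacy class of su. Its special fibre is nonempty, stable under conjugation, and pure of the same dimension as that class. It consists of unipotent elements, as the characteristic polynomial in the adjoint representation shows. Its components are therefore closures of classes γ with d_γ = d_𝒪.

By flatness, any point v of the special fibre is the reduction of a conjugate of su. The Springer fibre of su contains that of u in H. The components of the latter specialize to d_𝒪-cycles in ℬ_v with the same intersection numbers. So the image of H_{2d_𝒪}(ℬ_v) in (F5) contains the space of polynomials E_𝒪.

If v lies in the dense class γ of a component, this forces E_γ to be the W-span of E_𝒪. Hence there is only one component; call its dense class J(𝒪). Finally, 𝒪′ ≤ 𝒪 implies Y_{𝒪′} ⊂ Y_𝒪. ∎

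Let L be a Levi subgroup and k ∈ {0,1}. We allow k = 1 only if L has type D_n or E_6. Let C(L,0) be the Coxeter class of W_L, and let C(L,1) be Carter's class L(a_1). Under Φ for L, they correspond to the regular and subregular classes.

We say that **(L,k) meets 𝒪** if the following holds after replacing L by a W-conjugate. Let L′ be the Levi subgroup of H whose roots are the common roots of L and H. Then the closure of 𝒪 contains an element e ∈ Lie L′ whose Springer fibre in L′ has dimension at most k.

**Lemma 5.2.**

(a) *C(L,k) ≼ K(𝒪) if and only if (L,k) meets 𝒪.*

(b) *In the setting of Lemma 5.1, if Φ_p(C(L,k)) ≤ J(𝒪), then (L,k) meets 𝒪.*

*Proof.* (a) Assume C(L,k) ≼ K(𝒪). Take a generic topologically nilpotent ξ ∈ Lie L((t)) of type C(L,k). Its affine Springer fibre for L has dimension k.

By Lemma 2.1, the closed set {gP : Ad(g)⁻¹ξ ∈ 𝒳_𝒪} is nonempty. It is stable under the torus Z(L)°, so it has a fixed point. The fixed points lie in the L((t))-orbits of the points yP, with y in the affine Weyl group.

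Thus a conjugate of ξ lies in a parahoric subalgebra for L((t)) with reductive quotient L′, and its reduction e lies in the closure of 𝒪. The Springer fibre of e in L′ embeds in the affine Springer fibre of ξ for L. So its dimension is at most k.

Conversely, suppose e is given. If e is regular in Lie L′, then 𝒳_𝒪 contains the pro-nilpotent radical of an Iwahori subalgebra for L((t)). This radical maps onto all arcs through the origin for L.

Otherwise e is Richardson for a minimal parabolic subgroup of L′. Then 𝒳_𝒪 contains the pro-nilpotent radical of the parahoric subalgebra attached to one simple affine root of L. In types D and E_6, we can conjugate in L_ad((t)) so that this is a finite simple root. By (F4), the image of that radical is then dense in X_{C(L,1)}. In both cases C(L,k) ≼ K(𝒪).

(b) Let v ∈ L be regular or subregular, according to k. Then H\*(ℬ_v^L) is 1 or 1 ⊕ V_L, where V_L is the reflection representation of W_L.

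Apply Lemma 5.1, (F6) and Mackey's formula. For some conjugate of L, the restriction of E_𝒪 to W_{L′} contains the trivial representation or, if k = 1, the reflection representation of a simple factor. That representation is the Springer representation of some e ∈ Lie L′ with Springer fibre of dimension at most k. By (F6) and (F5) for H, the element e lies in the closure of 𝒪. ∎

## 6. Theorem A for exceptional groups

We use Carter's names [Ca] for classes of W and Bala–Carter names for U_0.

Let γ be new and put C_1 = Ψ_p(γ), O_0 = Φ_0(C_1). By [L2, §2], the Φ_0-fibre of O_0 is {Ψ_0(O_0), C_1}. We must prove that the sets

𝒟 = {C : Φ_p(C) ≤ γ} and 𝒟′ = {C : C ≼ C_1}

are equal. By (F1) and Corollary 2.2:

- both contain C_1, and all their other members satisfy Φ_0(C) < O_0;
- if either contains Ψ_0(ν), it contains every C with Φ_0(C) ≤ ν.

### 6.1. Types G_2 and F_4

The exceptional isogeny preserves the closure order and commutes with Φ_p and Ψ_p [L2, 4.4, 4.6]. The corresponding automorphism σ of W preserves ≼.

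In G_2, σ sends Ã_1 to A_1. In F_4, it sends Ã_1, Ã_2+A_1, B_2+A_1 to A_1, A_2+Ã_1, A_3. All these images lie in the image of Ψ_0. So Corollary 2.2 settles every case except C_1 = B_2 in F_4.

In that case 𝒟 and 𝒟′ are σ-stable. The classes strictly below B_2 in U_0 are A_2+Ã_1, A_2, and those ≤ ν := A_1+Ã_1. The Weyl classes A_2+Ã_1 and A_2 lie in neither set, since their σ-images do not. It remains to show that Ψ_0(ν) lies in both.

For 𝒟, apply (∗) to (2,2,2) ≤ (4,1,1) in the Levi subgroup C_3. This gives π(ν) = Φ_2(3A_1) ≤ γ.

For 𝒟′, take H = B_4 and 𝒪 = (2⁴,1), so d_𝒪 = 8. By triality, some Levi subsystem B_2 has long roots ±(e_1−e_2), ±(e_3−e_4). Its short roots are not in H, so (B_2,0) meets 𝒪. Formula (1) gives δ_{B_2} = (40/4 + 8 − 2)/2 = 8. Hence K(𝒪) = C_1.

The class K(2²,1⁵) therefore lies in 𝒟′ and has δ = 10 = d_ν. By the exclusions above it is ≼ Ψ_0(ν), so it equals Ψ_0(ν).

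### 6.2. Types E_7 and E_8

There are six new classes. For each we choose H, an orbit 𝒪 of H, and classes μ, ν ∈ U_0.

| Row | G, p | C_1 | d_{O_0} | H | 𝒪 | d_𝒪 | μ | ν (with d_ν) |
|---|---|---|---|---|---|---|---|---|
| 1 | E_7, 2 | A_3+A_2 | 14 | D_6+A_1 | (3,2²,1⁵)×0 | 15 | D_4(a_1), (A_3+A_1)″ | (A_3+A_1)′ (17) |
| 2 | E_8, 2 | A_3+A_2 | 31 | D_8 | (3,2²,1⁹) | 32 | D_4(a_1) | A_3+2A_1 (33) |
| 3 | E_8, 2 | D_4+A_2 | 21 | D_8 | (3,2⁶,1) | 24 | A_4 | D_4+A_1 (28), 2A_3 (26) |
| 4 | E_8, 2 | D_5+A_2 | 13 | D_8 | (4²,3,2²,1) | 14 | A_6, D_6(a_1) | D_5+A_1 (16), E_8(a_7) (16) |
| 5 | E_8, 2 | D_7(a_1) | 9 | D_8 | (5,4²,3) | 10 | E_6(a_1) | D_6 (12), A_7 (11) |
| 6 | E_8, 3 | A_7″ | 11 | E_6+A_2 | (2A_2+A_1)×0 | 12 | D_5 | A_6+A_1 (14) |

Each C_1 and each Ψ_0(μ) has the form C(L,k).

The closure diagrams in characteristic 0 [S1, IV] show that a class O with d_O > d_{O_0} is either ≤ some ν of its row or appears in the corresponding list below. Every listed class is ≥ some μ of its row.

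1. D_4(a_1), D_4(a_1)+A_1, D_4, (A_3+A_1)″, A_3+2A_1.
2. D_4(a_1), D_4(a_1)+A_1, D_4.
3. A_4, A_4+A_1, A_4+2A_1, A_4+A_2, A_4+A_2+A_1, A_5, D_5(a_1), D_5(a_1)+A_1.
4. A_6, A_6+A_1, D_6(a_1), E_7(a_4).
5. E_6(a_1), E_6(a_1)+A_1, E_6, E_7(a_3), E_8(b_6).
6. D_5, D_5+A_1, D_5+A_2, D_6(a_1), D_6, E_6(a_1), E_6, E_7(a_4), D_7(a_2).

(In [L2], the unipotent classes E_7(a_4), E_7(a_3), E_8(b_6), E_8(a_7) are called D_6(a_1)+A_1, D_6+A_1, D_8(a_3), 2A_4.)

**Step 1. The pair (L,k) attached to μ does not meet 𝒪.**

Suppose it does, with L′ and e as in the definition. The roots of L′ are those killed by a homomorphism from the root lattice of L to ℤ/p.

In an orthogonal Lie algebra, nilpotents of types A_2, A_4, D_4(a_1) have parts (3,3), (5,5), (5,3). One of type A_3 has parts (4,4) or (5,1).

- *(D_4,1), rows 1 and 2.* Here L′ is D_4, A_3 or 4A_1. In the first two cases e degenerates to type A_2, which is not below 𝒪. In the last case, Jordan types force three of the four orthogonal roots to form a subsystem {e_1±e_2, e_3−e_4} of the type D factor of H. The fourth root is congruent to their sum modulo twice the root lattice, so it is ±(e_3+e_4). Then all roots of L lie in H, a contradiction.

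- *((A_3+A_1)″,0), row 1.* The A_1 is spanned by the root β of the last factor in A_3+A_3+A_1 ⊂ E_7. The roots of H are those having even product with a root θ. If (θ,β) is odd, then θ restricts to the A_3 of L as a weight of a 4-dimensional representation, and L′ contains A_2. Otherwise L′ contains A_2 or (3A_1)″. But 𝒪 lies in the E_7-class (3A_1)′, whose closure contains neither type.

- *(A_4,0), row 3.* Here L′ contains A_2, which is not below 𝒪.

- *(A_6,0) and (D_6,1), row 4.* For A_6, the system L′ contains A_4 or is A_3+A_2. For D_6, it is D_6, D_5, D_4+2A_1, 2A_3 or A_5. So e degenerates to type A_4, D_4(a_1) or A_3+A_2. Each has a part 5 or the parts (4,4,3,3), so none is below 𝒪.

- *(E_6,1), row 5.* Here L′ is D_5 or A_5+A_1. So e degenerates to type A_4, which is not below (5,4,4,3).

- *(D_5,0), row 6.* Since A_3 is not below 2A_2+A_1 in E_6, the system L′ contains no A_3. Put L on the first five standard coordinates. The roots of H are those orthogonal mod 3 to a nonzero isotropic x ∈ 𝔽_3⁸. Up to symmetry, x is (0,0,1,1,1,0,0,0) or (0,0,1⁶). In the first case the A_2 factor of H is spanned by e_3−e_4 and e_4−e_5. In the second it is spanned by ½(1,1,1⁶) and ½(1,1,(−1)⁶), and contains e_1+e_2. In both cases it shares a root with L. So e has a nonzero component in that factor, a contradiction.

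We also note that (D_5,0) does not meet the orbit (3⁵,1) of D_8, since L′ always contains A_3.

By Lemma 5.2, for each μ,

π(μ) ≰ J(𝒪) and Ψ_0(μ) ⋠ K(𝒪).  (2)

**Step 2. J(𝒪) = γ and K(𝒪) = C_1.**

In each row d_{O_0} < d_𝒪 < d_ν for every ν. So an old class with d = d_𝒪 lies above some π(μ). By (2), J(𝒪) is new.

In rows 1 and 6 there is only one new class. In rows 2–5 we have found four new classes, with d = 32, 24, 14, 10. The new class attached to O_0 has d > d_{O_0}, and these bounds are 31, 21, 13, 9. This forces J(𝒪) = γ in every row.

Lemma 5.2(b) and then (a), applied to C_1, give C_1 ≼ K(𝒪). We now compute δ_{C_1} by (1). The chain below records the nonempty subsystems {α : i(α) ≤ i}.

| Row | Chain | Σ 1/i(α) | r − m_{C_1} |
|---|---|---|---|
| 1 | E_7 ⊃ D_4+A_1 ⊃ A_1 | 100/4 + 24/3 + 2 | 5 |
| 2 | E_8 ⊃ D_6 ⊃ A_3 ⊃ 2A_1 | 180/4 + 48/3 + 8/2 + 4 | 5 |
| 3 | E_8 ⊃ E_6 ⊃ 2A_2 | 168/6 + 60/3 + 12/2 | 6 |
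| 4 | E_8 ⊃ D_4 | 216/8 + 24/3 | 7 |
| 5 | E_8 ⊃ A_4 | 220/10 + 20/4 | 7 |
| 6 | E_8 ⊃ 4A_1 | 232/8 + 8/4 | 7 |

In every row δ_{C_1} = d_𝒪. Hence C_1 = K(𝒪).

**Step 3. If Φ_0(C) appears in the list for its row, then C lies in neither 𝒟 nor 𝒟′.**

By the tables of [L2], Φ_p(C) is old. So Φ_p(C) ≥ π(μ) for some μ.

We also have C ≽ Ψ_0(μ). If C is in the image of Ψ_0, this follows from Corollary 2.2. The other possibilities are:

- the parabolic class A_3+2A_1 in row 1;
- A_5 in row 3;
- D_5+A_1, D_5+A_2, D_6 and D_6+A_1 in row 6.

Each of these diagrams contains that of Ψ_0(μ), so Proposition 3.1 applies. Now use (2) and Step 2.

**Step 4. Each Ψ_0(ν) lies in both 𝒟 and 𝒟′.**

First take the first ν in rows 1–5. The classes Ψ_0(ν) and C_1 come from a common subsystem of type D. Their partitions are as follows, with all even parts coming from negative cycles.

| Row | Subsystem | c(Ψ_0(ν)) ≤ c(C_1) |
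|---|---|---|
| 1 | D_6 | (4,2³,1²) ≤ (4,3²,2) |
| 2 | D_7 | (4,2⁵) ≤ (4,3²,2,1²) |
| 3 | D_8 | (6,2⁵) ≤ (6,3²,2,1²) |
| 4 | D_8 | (8,2³,1²) ≤ (8,3²,2) |
| 5 | D_8 | (10,2³) ≤ (10,4,1²) |

By §4, Ψ_0(ν) ≼ C_1. In rows 1 and 2 the subsystem is a Levi subsystem, so (∗) also gives π(ν) ≤ γ. In rows 3–5, γ is regular or subregular in a Levi subgroup, and π(ν) is regular in a proper Levi subgroup of that one. So again π(ν) ≤ γ.

Now take the last ν in rows 3–6. Use, respectively,

𝒪′ = (3,2⁴,1⁵), (3⁵,1), (5,4²,1³), (A_2+2A_1)×0.

We have 𝒪′ < 𝒪 and d_{𝒪′} = 26, 16, 11, 14. In each row this is the smallest of the numbers d_ν.

The class J(𝒪′) is below γ. It is old, since Step 2 determined d for all new classes in that characteristic. By Step 3 and dimension, J(𝒪′) = π(ν) for some ν with d_ν = d_{𝒪′}.

Likewise K(𝒪′) lies in 𝒟′ and differs from C_1. By Step 3, it is ≼ Ψ_0(ν) for some ν. Comparing codimensions, it equals Ψ_0(ν) and d_ν = d_{𝒪′}.

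The value d_{𝒪′} determines ν except in row 4. There ν = D_5+A_1 is excluded in both cases by Lemma 5.2, since (D_5,0) does not meet (3⁵,1).

Steps 3 and 4 give

𝒟 = 𝒟′ = {C_1} ∪ {C : Φ_0(C) ≤ ν for some ν of the row}.

This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Part 1 follows from Proposition 3.1 and Theorem A. It implies that each fibre is convex for ≤_a. For part 2, it therefore suffices to show that each fibre is a product of chains. Its top then minimizes m, and so equals Ψ_p(γ).

### Classical types

In type A, and over the split classes of type D, the fibres are single points.

Otherwise, let M_e be the move that replaces two negative cycles of lengths ⌈e/2⌉ and ⌊e/2⌋ by a positive e-cycle. For e = 1, it changes the sign of one negative 1-cycle. Each M_e is multiplication by a reflection and raises m by one.

We claim that each fibre consists of the classes obtained from one class by applying each M_e some number i_e of times, where 0 ≤ i_e ≤ n_e independently. Let c be the partition of γ, and let Q_e be the multiplicity of e in c.

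In two cases the claim is immediate from [L2, 1.4]:

- For symplectic groups with p ≠ 2, take n_e = ⌊Q_e/2⌋ for even e.
- For p = 2 and γ = (c,N), take n_e = ⌊(Q_e−1)/2⌋ for even parts e ∉ N.

All other n_e are zero.

Now let G be orthogonal with p ≠ 2. Let o(e) be the number of odd parts of c greater than e. By [L2, 1.7], the fibre is the set of decompositions c = c′ ∪ c″ with c″ made of pairs (e,e) and c′ in the set called ℛ there. The conditions defining ℛ say:

- an even e may occur in c′ only if o(e) is odd;
- an odd e occurs in c′ at most once if o(e) is even, and at most twice if o(e) is odd.

These conditions are independent for different e.

The pairs of c″ give the positive cycles. The doubled lengths of the negative cycles come from c′ by adding (−1)^j to each odd part in position j and discarding a zero. Moving a pair (e,e) from c′ to c″ preserves the parities of the other positions. It removes the doubled lengths (e,e) if e is even, and (e+1,e−1) if e is odd. So it is exactly M_e. The move M_1 occurs only in type B. This proves the claim.

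It remains to exclude further order relations. By convexity, it is enough to consider covers inside the fibre. A reflection that raises m either splits a positive cycle or keeps all existing positive cycles. The first kind leaves the negative cycles unchanged. It cannot occur within a fibre, where the negative cycles determine the class. The second kind decreases no i_e, so it increases exactly one of them by one. Thus the fibre is the product of the chains [0,n_e].

### Exceptional types

Deleting a node from a Carter diagram gives a lower cover for ≤_a. Some classes have several diagrams, and we use these equalities:

- In F_4: 2A_1 = 2Ã_1, A_3 = B_2+Ã_1 and D_4 = B_3+Ã_1, also after adding orthogonal components.
- In E_7: D_4(a_1)+2A_1 = 2A_3.
- In E_8: 2D_4 = D_6(a_2)+2A_1 and A_7+A_1 = D_5+A_3.

All but the last are equalities of signed cycle types. The last holds because elliptic classes of E_8 are determined by their characteristic polynomials.

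With these equalities, every fibre listed in [L2, 2.2–2.6] is a chain of single node deletions, apart from three squares:

- 4A_1 > {3A_1, 2A_1+Ã_1} > A_1+Ã_1 in F_4;
- 2A_3+2A_1 > {A_3+A_2+2A_1, 2A_3+A_1} > A_3+A_2+A_1 in E_8;
- A_5+A_2+A_1 > {A_5+A_2, A_5+2A_1} > (A_5+A_1)″ in E_8.

When the lower diagram names two classes, we must check that the listed one is obtained.

- The covers of (3A_1)″, (A_3+A_1)″ and A_5″ in E_7 come from fibres in the Levi subgroup E_6.
- In E_7 and E_8, every 4A_1 extends to 5A_1. Every A_3+2A_1 extends to A_3+3A_1, since A_3^⊥ is A_3+A_1 or D_5.
- In E_8, both classes 2A_3 lie below D_4(a_1)+A_3, since every A_3 in A_3^⊥ = D_5 lies in a D_4. Both classes A_7 lie below D_8(a_3), by merging its two negative 4-cycles.
- The class A_5+A_1 at the bottom of a fibre is the parabolic one. In E_7 it arises from A_5+A_2 by deleting the affine node. In E_8 its extra root lies in the A_2 factor of A_5^⊥ = A_2+A_1, so it extends to both A_5+A_2 and A_5+2A_1.

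Distinct classes with equal m are incomparable, so there are no further relations. In bad characteristic, the only change is that some two-element fibres split into single points. This proves Theorem B. ∎
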